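\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{A short proof of stability near local energy minimizers
for a hydrodynamic model of vesicles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the phase-field Navier--Stokes model of a vesicle in a viscous
fluid on the three dimensional torus. Wu and Xu proved that a small velocity
and a phase function near any local minimizer of the bending energy generate
a global strong solution that remains near the minimizer. We give a short,
self-contained proof of this theorem. Its main point is that the reciprocal
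of a suitable higher-order energy can decrease by at most a constant times the
dissipated energy. The same computation gives global existence for large
viscosity and logarithmic regularity criteria.

\medskip
\noindent\textbf{Keywords.} Vesicle membrane, Navier--Stokes equations,
strong solution, Lyapunov stability, \L ojasiewicz inequality.

\noindent\textbf{AMS Subject Classification:} 35B35, 35Q35, 76D03.
\end{abstract}

\section{Introduction}

A vesicle is a closed lipid bilayer suspended in a fluid. At rest, its shape
minimizes a bending energy among surfaces of given area and enclosed volume
\cite{He}. In the phase-field description of Du, Liu and Wang \cite{DLW}, the
membrane is the zero set of a function $\phi$ that passes from $-1$ to $1$
across a layer of width $\varepsilon$. When the two constraints are
penalized, the energy becomes
\begin{equation}\label{E}
E(\phi)=\frac{k}{2\varepsilon}\int_Q f(\phi)^2dx
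+\frac{M_1}{2}(A(\phi)-\alpha)^2+\frac{M_2}{2}(B(\phi)-\beta)^2,
\end{equation}
where $f(\phi)=-\varepsilon\Delta\phi+\varepsilon^{-1}(\phi^3-\phi)$ and
\[
A(\phi)=\int_Q\phi\,dx,\qquad
B(\phi)=\int_Q\Big(\frac{\varepsilon}{2}|\nabla\phi|^2
+\frac{(\phi^2-1)^2}{4\varepsilon}\Big)dx .
\]
Write $w=E'(\phi)$ for the variational derivative. The phase function is
coupled to the fluid velocity $u$ and the pressure $P$ through the system
(cf.\ \cite{DLL})
\begin{align}
&u_t+u\cdot\nabla u+\nabla P=\mu\Delta u+w\nabla\phi,\qquad
\nabla\cdot u=0,\label{NS}\\
&\phi_t+u\cdot\nabla\phi=-\gamma w,\label{PF}\\
&(u,\phi)|_{t=0}=(u_0,\phi_0).\label{IC}
\end{align}
We work on $Q=\mathbb{R}^3/\mathbb{Z}^3$ with velocities of mean zero. The
coefficients $k,\varepsilon,M_1,M_2,\mu,\gamma>0$ and
$\alpha,\beta\in\mathbb{R}$ are fixed. The physical relations
$A(\phi_0)=\alpha$, $B(\phi_0)=\beta$ are allowed but not required.

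In bounded domains, weak solutions were constructed by Du, Li and Liu
\cite{DLL}, and local strong solutions by Liu, Takahashi and Tucsnak
\cite{LTT} and by Kajiwara \cite{Ka}. For the periodic problem, Wu and Xu
\cite{WX} obtained local strong solutions, global ones for large $\mu$,
regularity criteria, and the stability of every local minimizer of $E$
\cite[Theorem 5.1]{WX}. The minimizer need not be isolated or nondegenerate.
Further blow-up criteria were derived along the same lines in \cite{ZL}.
Related membrane models are studied in \cite{CG,WY}, and a recent stability
theorem for a two-phase flow model is given in \cite{GLW}.

The only proof of the stability theorem known to us is the original one. It
starts from the theory of weak solutions and obtains a uniform $H^3$ bound on
$\phi$ from a separate energy estimate and the uniform Gronwall lemma. With
this bound, a term-by-term calculation gives
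$\mathcal{A}'\le C(\mathcal{A}^3+\mathcal{A})$ for
$\mathcal{A}=\|\nabla u\|^2+\eta\|w\|^2$, where $\|\cdot\|$ is the $L^2$ norm
and $\eta>0$. An ODE comparison, restarted on successive time intervals as in
Lin and Liu \cite{LL}, then controls $\mathcal{A}$ as long as little energy is
lost. Finally, a \L ojasiewicz--Simon inequality is drawn from Chill's abstract
theorem \cite{Ch} and extended from an $H^4$ to an $H^2$ neighborhood.

Our purpose is to prove the same theorem more directly. We replace
$\mathcal{A}$ by
\[
Y=\sqrt{1+\|w\|^2}+c\,\|\nabla u\|^2 .
\]
Thanks to the square root, an $H^2$ bound on $\phi$ is enough to absorb the
transport term into the viscous term. The outcome is that $Y'/Y^2$ is bounded
by a multiple of the dissipation rate of the total energy $\cE$, so that
\[
\frac1{Y(t)}\ge\frac1{Y(0)}-C\big(\cE(0)-\cE(t)\big).
\]
This inequality makes both the $H^3$ estimate and the iteration in time
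unnecessary. The term-by-term calculation is also avoided, since we only use
that the lower-order part of $E'$ is a polynomial map from $H^2$ to $L^2$.
(Its Lipschitz continuity between these spaces appears already in
\cite{WX,CG}.) Weak solutions, Galerkin approximations and Fredholm theory are
not needed.

The remaining ideas are classical. Integrating an enstrophy inequality against
the dissipation is a standard route to Leray's small data theorem, see
\cite{RRS}. Local solutions are built by the method of Fujita and Kato
\cite{FK}. The bound on the length of a trajectory is due to \L ojasiewicz
\cite{Lo} and Simon \cite{Si}, and we combine it with interpolation as in
\cite{WX}. The reduction of the gradient inequality to finite dimensions
follows \cite{Si} and Jendoubi \cite{Je}, with a Fourier cutoff in place of
the projection onto the kernel of the Hessian. Apart from the textbook facts
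recalled in Section 2, we quote only the analytic inverse function theorem and
the \L ojasiewicz inequality in $\mathbb{R}^n$.

Section 2 contains the notation and the basic energy law. In Section 3 we
prove the inequality for $Y$ and construct strong solutions. Section 4 treats
regularity criteria, Section 5 the stability theorem, and the appendix the
gradient inequality. Theorem \ref{large} and Section 4 are by-products and
play no role in the proof of stability.

\section{Preliminaries}

Let $(\cdot,\cdot)$ be the inner product of $L^2(Q)$. We put
$L=I+k\varepsilon\Delta^2$ and give the periodic Sobolev spaces $H^s$ the
equivalent norms $\|v\|_{H^s}=\|L^{s/4}v\|$. Then
\begin{equation}\label{interp}
\|v\|_{H^2}^2\le\|v\|\,\|v\|_{H^4},\qquad
\|v\|_{H^3}^2\le\|v\|_{H^2}\|v\|_{H^4}.
\end{equation}
The space of divergence free, mean zero vector fields in $H^s$ is denoted by
$V^s$, and the Leray projection by $\mathbb{P}$. We use freely the Poincar\'e
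inequality, the embeddings $H^{1/2}\subset L^3$, $H^1\subset L^6$,
$H^2\subset L^\infty$, and the fact that $H^2$ and $H^4$ are algebras. We
abbreviate $L^p(0,T;H^s)$ to $L^pH^s$, and similarly for other spaces.

Let $(\Lambda,m)$ be either $(-\mu\Delta,1)$, acting on the spaces $V^s$, or
$(\gamma L,2)$. The following linear facts are standard (cf.\
\cite[Chapter II]{Te}) and can be read off from Fourier series.
\begin{itemize}
\item[(a)] $e^{-t\Lambda}$ is a strongly continuous contraction semigroup in
each $H^s$ norm, and
$\|e^{-t\Lambda}v\|_{H^s}\le Ct^{-3/4}\|v\|_{H^{s-3m/2}}$.
\item[(b)] If $v(0)\in H^s$ and $g\in L^2H^{s-m}$, then the unique solution of
$v_t+\Lambda v=g$, given by Duhamel's formula, lies in
$L^2H^{s+m}\cap H^1H^{s-m}$.
\item[(c)] Any $v\in L^2H^{s+m}\cap H^1H^{s-m}$ belongs to $C([0,T];H^s)$. For
$s=0$, the function $\|v\|^2$ is absolutely continuous with derivative
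$2\langle v_t,v\rangle$.
\end{itemize}

A map between Banach spaces is called \emph{polynomial} if it is a finite sum
of maps $v\mapsto T_j(v,\dots,v)$ with $T_j$ bounded and $j$-linear, $j\ge0$.
Such a map is analytic, and it is bounded and Lipschitz on bounded sets, as is
its derivative. The next lemma contains all that we use about \eqref{E},
besides $E\ge0$.

\begin{lemma}\label{structure}
\begin{itemize}
\item[\rm(i)] $E$ is polynomial on $H^2$, and $E'(\phi)=L\phi+N(\phi)$, where
$N$ is polynomial from $H^2$ to $L^2$ and from $H^4$ to $H^2$.
\item[\rm(ii)] $\int_QE'(\phi)\nabla\phi\,dx=0$ for all $\phi\in H^4$.
\item[\rm(iii)] The sublevel sets of $E$ are bounded in $H^2$.
\end{itemize}
\end{lemma}

\begin{proof}
For $j=0,2$, the space $H^{j+2}$ is an algebra and multiplication
$H^{j+2}\times H^j\to H^j$ is bounded. Hence $f:H^{j+2}\to H^j$ is polynomial,
and so are $A,B,E:H^2\to\mathbb{R}$. Differentiating \eqref{E}, we find
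\begin{align*}
N(\phi)={}&-\phi-\frac k\varepsilon\Delta(\phi^3-\phi)
+\frac{k}{\varepsilon^2}(3\phi^2-1)f(\phi)\\
&+M_1(A(\phi)-\alpha)+M_2(B(\phi)-\beta)f(\phi),
\end{align*}
which is polynomial from $H^{j+2}$ to $H^j$ for the same reason. For (ii),
differentiate $E(\phi(\cdot+y))=E(\phi)$ at $y=0$. For (iii), a bound on
$E(\phi)$ bounds $B(\phi)$, hence $\|\phi\|_{H^1}$ and $\|\phi^3-\phi\|$. It
also bounds $\|f(\phi)\|$, and therefore $\|\Delta\phi\|$.
\end{proof}

We use the solution class of \cite[Theorem 3.1]{WX}.

\begin{definition}
A \emph{strong solution} on $[0,T]$ is a solution of \eqref{NS}--\eqref{IC}
with
\[
u\in L^\infty V^1\cap L^2V^2,\qquad
\phi\in L^\infty H^4\cap L^2H^6\cap H^1H^2 .
\]
On a half-open interval, we require this on every compact subinterval.
\end{definition}

For a strong solution $w\nabla\phi\in L^\infty L^2$, and
\begin{equation}\label{conv}
\|u\cdot\nabla u\|\le\|u\|_{L^6}\|\nabla u\|_{L^3}
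\le C\|u\|_{H^1}\|u\|_{H^{3/2}}
\le C\|\nabla u\|^{3/2}\|\Delta u\|^{1/2}.
\end{equation}
Applying $\mathbb{P}$ to \eqref{NS}, we get $u_t\in L^2L^2$. By (c), the pair
$(u,\phi)$ is continuous with values in $X=V^1\times H^4$. Set
\[
\cE=\tfrac12\|u\|^2+E(\phi),\qquad \cD=\mu\|\nabla u\|^2+\gamma\|w\|^2 .
\]

\begin{lemma}[Basic energy law]\label{law}
For a strong solution, $\cE$ is of class $C^1$ and $\cE'=-\cD$. In particular
$\int_0^t\cD\,d\tau\le\cE(0)$, and $\|\phi(t)\|_{H^2}$ has a bound independent
of $t$ and $\mu$.
\end{lemma}

\begin{proof}
Add the identities
\[
\frac12\frac{d}{dt}\|u\|^2=-\mu\|\nabla u\|^2+(w\nabla\phi,u),\qquad
\frac{d}{dt}E(\phi)=-\gamma\|w\|^2-(w,u\cdot\nabla\phi),
\]
and note that $\cD$ is continuous. The $H^2$ bound follows from Lemma
\ref{structure}(iii).
\end{proof}

\section{Existence of strong solutions}

We begin with the only higher-order energy estimate of the paper.

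\begin{lemma}\label{key}
For every $K>0$ there are $C_1,C_2>0$, depending only on $K$ and the
coefficients other than $\mu$, with the following property. If a strong
solution satisfies $\|\phi\|_{H^2}\le K$ on $[0,T]$, then
\[
Y=\sqrt{1+\|w\|^2}+\frac{C_1}{\mu}\|\nabla u\|^2
\]
is absolutely continuous on $[0,T]$, and
\begin{gather}
\mu^{-1}\|u\|_{H^1}^2+\|\phi\|_{H^4}\le C_2Y,\label{control}\\
Y'\le C_2\big(1+\mu^{-2}Y+\mu^{-3}Y^2\big)\cD\quad\text{a.e.}\label{Yprime}
\end{gather}
Consequently, with $C_*=C_2(1+\mu^{-2}+\mu^{-3})$,
\begin{equation}\label{mono}
\frac1{Y(t)}\ge\frac1{Y(0)}-C_*\big(\cE(0)-\cE(t)\big),\qquad 0\le t\le T.
\end{equation}
\end{lemma}

\begin{proof}
In this proof $C$ is independent of $\mu$. Put $Z=\sqrt{1+\|w\|^2}$ and
$b=u\cdot\nabla\phi$. By Lemma \ref{structure}(i),
$\|\phi\|_{H^4}=\|w-N(\phi)\|\le CZ$, which gives \eqref{control} once $C_1$
is chosen. By \eqref{interp} it also gives $\|\phi\|_{H^3}^2\le CZ$, whence
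\begin{equation}\label{coupling}
\|b\|_{H^2}^2\le CZ\|\Delta u\|^2,\qquad \|w\nabla\phi\|^2\le CZ\|w\|^2 .
\end{equation}

We have $w\in L^2H^2$ and $w_t=L\phi_t+N'(\phi)\phi_t\in L^2H^{-2}$, where
$\phi_t=-\gamma w-b$ and $\|N'(\phi)\|_{H^2\to L^2}\le C$. Thus (c) and
Young's inequality yield
\begin{align*}
ZZ'=\langle w_t,w\rangle
&\le-\gamma\|w\|_{H^2}^2+\|b\|_{H^2}\|w\|_{H^2}
+C\big(\|w\|_{H^2}+\|b\|_{H^2}\big)\|w\|\\
&\le C\|b\|_{H^2}^2+C\|w\|^2 .
\end{align*}
We insert \eqref{coupling} and divide by $Z\ge1$. For some $C_1>0$, which we
now fix,
\begin{equation}\label{Z}
Z'\le C_1\|\Delta u\|^2+C\|w\|^2 .
\end{equation}

Next we test \eqref{NS} with $-2\Delta u$ and use
$2|(w\nabla\phi,\Delta u)|\le\frac\mu2\|\Delta u\|^2+C\mu^{-1}Z\|w\|^2$.
Writing $J=(u\cdot\nabla u,\Delta u)-\frac\mu4\|\Delta u\|^2$, we obtain
\[
\frac{d}{dt}\|\nabla u\|^2+\mu\|\Delta u\|^2\le2J+C\mu^{-1}Z\|w\|^2 .
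\]
Multiplying by $C_1/\mu$ and adding \eqref{Z} gives
\begin{equation}\label{YJ}
Y'\le2C_1\mu^{-1}J+C(1+\mu^{-2}Y)\|w\|^2 .
\end{equation}
By \eqref{conv} and Young's inequality,
$\mu^{-1}J\le C\mu^{-4}\|\nabla u\|^6\le C\mu^{-3}Y^2\cD$. This proves
\eqref{Yprime}. Since $Y\ge1$, it follows that
$(1/Y)'\ge-C_*\cD=C_*\cE'$, and we integrate to get \eqref{mono}.
\end{proof}

\begin{theorem}[Local strong solution]\label{local}
For $(u_0,\phi_0)\in X$, problem \eqref{NS}--\eqref{IC} has a unique strong
solution on a maximal interval $[0,T_{\max})$, $T_{\max}>0$. If this solution
is bounded in $X$, then $T_{\max}=\infty$.
\end{theorem}

\begin{proof}
Let $z=(u,\phi)$, $S(t)=\operatorname{diag}(e^{\mu t\Delta},e^{-\gamma tL})$
and
\[
F(z)=\big(\mathbb{P}(E'(\phi)\nabla\phi-u\cdot\nabla u),\;
-u\cdot\nabla\phi-\gamma N(\phi)\big).
\]
Every strong solution lies in $C([0,T];X)$ and satisfies
\begin{equation}\label{mild}
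z(t)=S(t)z_0+\int_0^tS(t-\tau)F(z(\tau))\,d\tau .
\end{equation}
The products $u\cdot\nabla v$, $w\nabla\phi$ and $u\cdot\nabla\phi$ are bounded
bilinear maps
\[
H^1\times H^1\to L^{3/2}\subset H^{-1/2},\qquad L^2\times H^4\to L^2,\qquad
H^1\times H^4\to H^1,
\]
respectively. The first component of $F$ has mean zero by Lemma
\ref{structure}(ii) and $\nabla\cdot u=0$. Hence $F$ is polynomial from $X$ to
$X_0=V^{-1/2}\times H^1$, while $\|S(t)\|_{X_0\to X}\le Ct^{-3/4}$ by (a). On
the ball of radius $\rho$ in $C([0,T];X)$, the integral in \eqref{mild}
therefore has norm and Lipschitz constant at most $C(\rho)T^{1/4}$. The
contraction principle solves \eqref{mild} for a time depending only on an
upper bound for $\|z_0\|_X$, and the same Lipschitz bound gives uniqueness in
$C([0,T];X)$. This provides the maximal solution and the continuation
statement.

It remains to see that a solution $z\in C([0,T];X)$ of \eqref{mild} is strong.
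As $F(z)\in L^2X_0$, fact (b) gives $u\in L^2V^{3/2}$. Then
$u\cdot\nabla u\in L^2L^2$ by the first two inequalities of \eqref{conv}, and
(b) gives $u\in L^2V^2$. Now $u\cdot\nabla\phi+\gamma N(\phi)\in L^2H^2$, and
(b) gives $\phi\in L^2H^6\cap H^1H^2$.
\end{proof}

\begin{theorem}[Large viscosity, {\cite[Theorem 3.2]{WX}}]\label{large}
Given $(u_0,\phi_0)\in X$, the strong solution is global and bounded in $X$
for all sufficiently large $\mu$.
\end{theorem}

\begin{proof}
By Lemma \ref{law}, Lemma \ref{key} applies with $K$ independent of $\mu$. For
$\mu\ge1$ we have $Y(0)\le a$, with $a\ge1$ independent of $\mu$. Let
$\mu>a+3C_2\cE(0)$. As long as $Y\le\mu$, \eqref{Yprime} gives $Y'\le3C_2\cD$,
so that $Y\le a+3C_2\cE(0)<\mu$. Hence $Y$ never reaches $\mu$, and we
conclude by \eqref{control} and Theorem \ref{local}.
\end{proof}

\section{Regularity criteria}

The criteria of Serrin \cite{Se} and Beir\~ao da Veiga \cite{Be} for the
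Navier--Stokes equations have logarithmic refinements, see for instance
\cite{MS}. Their analogues for the vesicle system follow from \eqref{YJ},
without the $H^2\times H^5$ estimates used in \cite{WX}.

\begin{theorem}\label{criteria}
Let $(u,\phi)$ be a strong solution on $[0,T)$, $T<\infty$. Let
$1\le s<\infty$, and let $G$ be one of the functions
\begin{itemize}
\item[\rm(i)] $G=\|\nabla u\|_{L^p}^s$, where $\frac3p+\frac2s\le2$ and
$\frac32<p\le\infty$;
\item[\rm(ii)] $G=\|u\|_{L^p}^s$, where $\frac3p+\frac2s\le1$ and
$3<p\le\infty$.
\end{itemize}
If $g=G/\ln(e+\|\Delta u\|)$ is integrable on $(0,T)$, then $T<T_{\max}$.
\end{theorem}

\begin{proof}
We use the H\"older and Gagliardo--Nirenberg inequalities, after an
integration by parts in case (i). They bound $|(u\cdot\nabla u,\Delta u)|$ by
\[
C\|\nabla u\|_{L^p}\|\nabla u\|^{2-\frac3p}\|\Delta u\|^{\frac3p}
\quad\text{and}\quad
C\|u\|_{L^p}\|\nabla u\|^{1-\frac3p}\|\Delta u\|^{1+\frac3p},
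\]
respectively. In both cases Young's inequality gives $J\le C(1+G)Y$. At a time
when $J>0$, \eqref{conv} forces $\|\Delta u\|\le C\|\nabla u\|^3\le CY^{3/2}$,
so that $G\le Cg(1+\ln Y)$. Thus $J\le C(1+g)Y(1+\ln Y)$ almost everywhere,
and \eqref{YJ} yields
\[
\frac{d}{dt}\ln(1+\ln Y)\le C(1+g+\cD)\in L^1(0,T).
\]
So $Y$ is bounded on $[0,T)$, and Theorem \ref{local} applies.
\end{proof}

\begin{remark}
Since $\|u\|_{L^\infty}+\|\nabla u\|_{L^6}\le C\|\Delta u\|$, Theorem
\ref{criteria} contains \cite[Theorems 4.1 and 4.2]{WX}.
\end{remark}

\section{Stability}

\begin{definition}\label{min}
A function $\phi^*\in H^2$ is a \emph{local minimizer} of $E$ if, for some
$\delta>0$, we have $E(\phi)\ge E(\phi^*)$ whenever
$\|\phi-\phi^*\|_{H^2}<\delta$.
\end{definition}

A local minimizer satisfies $E'(\phi^*)=0$, so $L\phi^*=-N(\phi^*)\in L^2$ and
$\phi^*\in H^4$. We need the following gradient inequality, which is proved in
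the appendix.

\begin{lemma}\label{LS}
Let $\psi\in H^2$ and $E'(\psi)=0$. There are $\theta\in(0,\frac12]$ and $C>0$
such that, for all $\phi$ in an $H^2$ neighborhood of $\psi$,
\begin{equation}\label{LSineq}
|E(\phi)-E(\psi)|^{1-\theta}\le C\|E'(\phi)\|_{H^{-2}} .
\end{equation}
\end{lemma}

We can now prove the theorem of Wu and Xu.

\begin{theorem}[{\cite[Theorem 5.1]{WX}}]\label{main}
Let $\phi^*$ be a local minimizer of $E$, with $\delta$ as in Definition
\ref{min}, and let $R,\epsilon>0$. There is $\sigma\in(0,\delta)$, depending
only on $\phi^*$, $R$, $\epsilon$ and the coefficients, with the following
property. If $(u_0,\phi_0)\in V^1\times H^4$ and
\[
\|u_0\|_{H^1}\le R,\qquad\|\phi_0-\phi^*\|_{H^4}\le R,\qquad
\|u_0\|+\|\phi_0-\phi^*\|_{H^2}\le\sigma,
\]
then \eqref{NS}--\eqref{IC} has a unique global strong solution. It is bounded
in $V^1\times H^4$, and
\[
\|\phi(t)-\phi^*\|_{H^2}\le\epsilon\qquad\text{for all }t\ge0 .
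\]
\end{theorem}

\begin{proof}
Fix $0<r<\min\{1,\delta,\epsilon\}$ such that \eqref{LSineq} holds with
$\psi=\phi^*$ whenever $\|\phi-\phi^*\|_{H^2}\le r$. Let $\sigma<r$, take the
maximal solution given by Theorem \ref{local}, and put
\[
T=\sup\big\{t<T_{\max}:\ \|\phi-\phi^*\|_{H^2}\le r\text{ on }[0,t]\big\}>0 .
\]
All estimates below are on $[0,T)$. The constants $a,c,C>0$ depend only on
$\phi^*$, $R$ and the coefficients. The excess energy $h=\cE-E(\phi^*)$
satisfies $h'=-\cD$. Since $\phi^*$ is a local minimizer and $E$ is Lipschitz
on bounded sets,
\begin{equation}\label{excess}
0\le\tfrac12\|u(t)\|^2\le h(t)\le h(0)\le C\sigma .
\end{equation}

\emph{Step 1: the strong norm.} We apply Lemma \ref{key} with
$K=\|\phi^*\|_{H^2}+1$. The assumptions on the data give $Y(0)\le a$. By
\eqref{mono} and \eqref{excess},
\[
\frac1{Y(t)}\ge\frac1a-C\sigma\ge\frac1{2a}
\]
if $\sigma$ is small. In view of \eqref{control},
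\begin{equation}\label{strong}
\|u(t)\|_{H^1}+\|\phi(t)\|_{H^4}\le C .
\end{equation}

\emph{Step 2: the length of the trajectory.} By \eqref{PF},
\[
\|\phi_t\|\le\|u\|_{L^6}\|\nabla\phi\|_{L^3}+\gamma\|w\|\le C\sqrt{\cD}.
\]
As $\|u\|$ is bounded and $2(1-\theta)\ge1$, Lemma \ref{LS} gives
\[
h^{1-\theta}\le\|u\|^{2(1-\theta)}+C\|w\|\le C\sqrt{\cD}.
\]
Hence, as long as $h>0$,
\[
-(h^\theta)'=\theta h^{\theta-1}\cD\ge c\|\phi_t\| .
\]
If $h$ reaches $0$, it stays there by \eqref{excess} and monotonicity, and
from then on $\cD=0$ and $\phi_t=0$. In either case,
\begin{equation}\label{length}
\|\phi(t)-\phi^*\|\le\sigma+\int_0^t\|\phi_t\|\,d\tau
\le\sigma+Ch(0)^\theta\le C\sigma^\theta .
\end{equation}

\emph{Step 3: conclusion.} By \eqref{interp}, \eqref{strong} and
\eqref{length},
\[
\|\phi(t)-\phi^*\|_{H^2}^2\le C\sigma^\theta\le r^2/4
\]
if $\sigma$ is small. Since $\phi$ is continuous in $H^2$, this forces
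$T=T_{\max}$. Then $T_{\max}=\infty$ by \eqref{strong} and Theorem
\ref{local}.
\end{proof}

\section{Appendix: the \L ojasiewicz--Simon inequality}

We use two classical theorems.
\begin{itemize}
\item \emph{Analytic inverse function theorem} \cite{Wh}. An analytic map
between Banach spaces whose derivative at a point is an isomorphism has an
analytic local inverse there.
\item \emph{\L ojasiewicz inequality} \cite{Lo}. If $\Gamma$ is real analytic
near $x_0\in\mathbb{R}^n$, there are $\theta\in(0,\frac12]$ and $C>0$ such that
$|\Gamma(x)-\Gamma(x_0)|^{1-\theta}\le C|\nabla\Gamma(x)|$ for $x$ near $x_0$.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{LS}]
Let $\Pi$ be the projection onto the Fourier modes $|\xi|\le M$, and define a
polynomial map $\Phi:H^2\to H^2$ by
\[
\Phi(\phi)=\Pi\phi+(I-\Pi)L^{-1}E'(\phi)=\phi+(I-\Pi)L^{-1}N(\phi).
\]
The operator $N'(\psi):H^2\to L^2$ is bounded, and
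$\|(I-\Pi)L^{-1}\|_{L^2\to H^2}\le CM^{-2}$. We may thus fix $M$ so that
$\|\Phi'(\psi)-I\|_{H^2\to H^2}\le\frac12$. Then $\Phi$ has an analytic local
inverse $\Psi$ on a ball $\mathcal{B}$ centered at $\Phi(\psi)=\Pi\psi$, with
$\Psi(\Pi\psi)=\psi$. We shrink $\mathcal{B}$ so that $\Psi'$ is bounded on it.
The restriction $\Gamma$ of $E\circ\Psi$ to $\mathcal{B}\cap\Pi H^2$ is an
analytic function of finitely many variables.

Let $\phi$ be close to $\psi$ in $H^2$, so that $\Pi\phi$ and $\Phi(\phi)$ lie
in $\mathcal{B}$, $\Psi(\Phi(\phi))=\phi$, and $d=\|E'(\phi)\|_{H^{-2}}\le1$.
The point $\tilde\phi=\Psi(\Pi\phi)$ satisfies
\[
\|\phi-\tilde\phi\|_{H^2}\le C\|\Phi(\phi)-\Pi\phi\|_{H^2}\le Cd .
\]
Since $E':H^2\to H^{-2}$ is Lipschitz on bounded sets, $\|E'\|_{H^{-2}}\le Cd$
on the segment from $\phi$ to $\tilde\phi$. The mean value theorem and the
chain rule now give
\[
|E(\phi)-\Gamma(\Pi\phi)|=|E(\phi)-E(\tilde\phi)|\le Cd^2,\qquad
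|\nabla\Gamma(\Pi\phi)|\le Cd .
\]
We apply the \L ojasiewicz inequality to $\Gamma$ at $\Pi\psi$, where
$\Gamma(\Pi\psi)=E(\psi)$, and obtain
\[
|E(\phi)-E(\psi)|\le Cd^2+Cd^{1/(1-\theta)}\le Cd^{1/(1-\theta)} .\qedhere
\]
\end{proof}

\end{document}
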